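\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[scale=0.7]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

\title[Sharp combinatorial colorful Carath\'{e}odory]{A sharp form of the combinatorial colorful Carath\'{e}odory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be an oriented matroid of rank $r$ and $\N$ a matroid of larger rank on an ordered set $V$. Holmsen proved that $\M$ has a positive circuit independent in $\N$ if the complement of every flat of $\N$ of rank $r-1$ contains a positive circuit. We show that each complement may be enlarged by the lexicographically first basis of its flat. For a suitable order the resulting condition is also necessary, and in general not one further element can be added. We also strengthen the topological colorful Helly theorem of Kalai and Meshulam: the face it provides can be made to contain any prescribed basis.
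\end{abstract}

\maketitle

\section{Introduction}

B\'{a}r\'{a}ny's colorful Carath\'{e}odory theorem \cite{barany} says that a point lying in the convex hull of each of $d+1$ sets in $\R^d$ also lies in a simplex with one vertex from each set. Arocha et al.\ \cite{very} and Holmsen, Pach and Tverberg \cite{hpt} showed that the sets may be tested two at a time.

\begin{theorem}[Strong Colorful Carath\'{e}odory]\label{strong}
Let $P_1,\dots,P_{d+1}\subset\R^d$ be finite and non-empty. If $x\in\conv(P_i\cup P_j)$ for all $i<j$, then $x\in\conv\{p_1,\dots,p_{d+1}\}$ for some choice of points $p_i\in P_i$.
\end{theorem}

Building on work of Kalai and Meshulam \cite{km}, Holmsen \cite{holmsen} extended this to a purely combinatorial statement.

\begin{theorem}[Holmsen]\label{holmsen}
Let $\M$ be an oriented matroid of rank $r$ on $V$, and $\N$ a matroid on $V$ of rank greater than $r$. If $V-F$ contains a positive circuit of $\M$ for every flat $F$ of $\N$ of rank $r-1$, then some positive circuit of $\M$ is independent in $\N$.
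\end{theorem}

Several related results are not covered by Theorem \ref{holmsen}. For vectors in $\R^r$, Kalai and Meshulam \cite[Corollary 1.4]{km} test only \emph{spanning} sets of $\N$, but they need all those whose complement has rank at most $r$, rather than $r-1$. Versions for cones in oriented matroids are due to Cho, Lee and Meunier \cite{clm} and to Blagojevi\'{c}, Karasev and Zsigri \cite{bkz}. Constraints more general than matroids are treated in \cite{blag,bkz,bp,soberon}, and Meunier and Deza \cite{md} relax the hypothesis of Theorem \ref{strong} using the affine geometry of the points.

In Theorem \ref{holmsen} the positive circuits have to avoid the flat $F$. We show that they may use an entire basis of $F$. For point sets this reads as follows.

\begin{theorem}\label{points}
Let $P_1,\dots,P_{d+1}\subset\R^d$ be finite, and fix points $q_i\in P_i$. If
\[x\in\conv\big(P_i\cup P_j\cup\{q_1,\dots,q_{d+1}\}\big)\quad\text{for all } i<j,\]
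then $x\in\conv\{p_1,\dots,p_{d+1}\}$ for some choice of points $p_i\in P_i$.
\end{theorem}

\subsection{Matroids and oriented matroids}
Our terminology follows \cite{oxley} and \cite{oms}. Matroids and oriented matroids are finite and have no loops. The words \emph{flat}, \emph{basis}, \emph{independent} and \emph{parallel} always refer to the matroid $\N$, whose rank function and closure operator are $\rho$ and $\cl$. \emph{Positive circuits} always belong to the oriented matroid $\M$. If $\M$ is realized by vectors, these are the minimal subsets with the origin in their convex hull.

Suppose that $V$ is linearly ordered. For $S\subset V$ put
\[g(S)=\{v\in S : v\notin\cl\{u\in S: u<v\}\},\qquad A(S)=(V-S)\cup g(S).\]
Thus $g(S)$ is the lexicographically first basis of $S$. An element spanned by its predecessors in $S$ is spanned by its predecessors in any larger set, so
\begin{equation}\label{mono}
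S\subset T\quad\Longrightarrow\quad A(T)\subset A(S).
\end{equation}
If an independent set $B$ is an initial segment of the order, then $B\subset A(S)$ for all $S$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $r\geq1$, and let $\M$ be an oriented matroid and $\N$ a matroid on $V$ with $\rk(\M)\leq r<\rk(\N)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some positive circuit of $\M$ is independent in $\N$.
\item[(b)] For some linear order of $V$, the set $(V-F)\cup g(F)$ contains a positive circuit for every flat $F$ of rank $r-1$.
\item[(c)] One can assign a positive circuit $C_F$ to each flat $F$ of rank less than $r$ so that $F_1\cap(C_{F_1}\cup\dots\cup C_{F_k})$ is independent for every chain $F_1\subset\dots\subset F_k$ of such flats.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (b) and (c) imply (a). Each set tested in (b) has $r-1$ more elements than its counterpart in Theorem \ref{holmsen}. It is also spanning, so Theorem \ref{main} contains both Theorem \ref{holmsen} and the result of Kalai and Meshulam mentioned above. In fact, by listing a basis $B$ first, we see that it suffices to test the sets $A\supset B$ with $\rho(V-A)<r$. Condition (b) can be much weaker still. If all $r$-element sets are independent, it asks only that $\M$ have a positive circuit, whereas Theorem \ref{holmsen} asks for one after the deletion of any $r-1$ elements.

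Theorem \ref{points} is trivial if $x$ belongs to some $P_i$. Otherwise it is the case in which $r=d$, the set $V$ is the disjoint union of the $P_i$ with the $q_i$ listed first, $\M$ is realized by the vectors $p-x$, and $\N$ is the partition matroid with classes $P_i$.

One may hope to add more than a basis of $F$ in (b), or to choose the bases of the different flats freely. Neither is possible, and for color classes we determine exactly which choices of bases work.

\begin{theorem}\label{sharp}
Let $r\geq2$.
\begin{enumerate}
\item Let $\N$ be a matroid of rank greater than $r$ in which every element is parallel to another one. Let $F$ be a flat of rank $r-1$ and $D\subset F$ a dependent set. There is a realizable oriented matroid of rank $r$ with no independent positive circuit, in which $D$ contains a positive circuit, as does $V-G$ for every flat $G\neq F$ of rank $r-1$.
\item Let $\N$ be the partition matroid with classes $V_1,\dots,V_{r+1}$, each of size at least two. For $i<j$ let $B_{ij}$ be a basis of $V-(V_i\cup V_j)$. Consider the assertion that every oriented matroid of rank $r$ in which all the sets $V_i\cup V_j\cup B_{ij}$ contain positive circuits has an independent positive circuit. It is true if and only if the $B_{ij}$ are all contained in one basis of $\N$.
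\end{enumerate}
\end{theorem}

Our method also applies to Helly-type theorems. A simplicial complex is \emph{$d$-Leray} if its induced subcomplexes have no reduced rational homology in dimensions $d$ and above. Kalai and Meshulam \cite{km} proved that a $d$-Leray complex containing the independent sets of $\N$ has a face $T$ with $\rho(V-T)\leq d$. Under the stronger assumption of $d$-collapsibility they showed that $T$ can be taken spanning. We obtain more than this from the Leray property alone.

\begin{theorem}\label{helly}
Let $\N$ be a matroid on a linearly ordered set $V$, and let $X$ be a $d$-Leray complex on $V$ containing every independent set. Then $(V-F)\cup g(F)\in X$ for some flat $F$ of rank at most $d$. In particular, every basis of $\N$ lies in a face $T\in X$ with $\rho(V-T)\leq d$.
\end{theorem}

As in \cite{km,holmsen}, we look for a colorful simplex in the join of an Alexander dual with the independence complex. Those papers find it with Meshulam's lemma \cite{meshulam}, whose connectivity assumption may fail on sets of small rank under our hypothesis. The new step is an explicit simplicial map, defined on the second barycentric subdivision of the complex of these sets, which takes the place of the missing connectivity. Theorems \ref{main} and \ref{helly} are proved in Section \ref{proofs} and Theorem \ref{sharp} in Section \ref{examples}. Section \ref{further} strengthens the cone and constrained theorems in the same way.

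\section{Preliminaries}

\subsection{Simplicial complexes and homology}
A \emph{complex} on $V$ is a family of subsets of $V$ which contains $\emptyset$ and is closed under taking subsets. Singletons need not be faces. We write $X[S]$ for the subcomplex induced on $S$, and $\lk(T,X)$ for the link of a face $T$, regarded as a complex on $V-T$. Chains have rational coefficients, and $\widetilde C(X)$ is the augmented chain complex. Let $\eta(X)$ be the least $j$ with $\rH_{j-1}(X)\neq0$, or $\infty$ if there is none. In particular $\eta(\{\emptyset\})=0$. For joins, the K\"{u}nneth formula gives
\begin{equation}\label{join}
\eta(X*Y)=\eta(X)+\eta(Y).
\end{equation}

If $V\notin X$, the \emph{Alexander dual} of $X$ is $X^\star=\{S\subset V: V-S\notin X\}$. When $V-S\in X$, the complex $X^\star[S]$ is the Alexander dual of $\lk(V-S,X)$ on the ground set $S$. Alexander duality then gives, for all $i$,
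\begin{equation}\label{alex}
\rH_i(X^\star[S])\cong\rH_{|S|-i-3}(\lk(V-S,X)).
\end{equation}

\subsection{Leray complexes}
We recall a standard fact.

\begin{lemma}\label{links}
If $X$ is $d$-Leray, then $\rH_j(\lk(T,X))=0$ for all $T\in X$ and $j\geq d$.
\end{lemma}

\begin{proof}
For a vertex $v$ and $W\subset V-\{v\}$, the Mayer--Vietoris sequence
\[\rH_{j+1}(X[W\cup\{v\}])\to\rH_j(\lk(\{v\},X)[W])\to\rH_j(X[W])\]
shows that $\lk(\{v\},X)$ is $d$-Leray. Now use induction on $|T|$.
\end{proof}

\subsection{The independence complex of a matroid}
Let $Y_\N$ be the complex of independent sets of $\N$. Its induced subcomplexes are pure and shellable \cite{bjorner}, which implies the following.

\begin{lemma}\label{matroid}
$\eta(Y_\N[S])\geq\rho(S)$ for every $S\subset V$.
\end{lemma}

\subsection{The support complex of an oriented matroid}
Let $X_\M$ be the complex of subsets of $V$ containing no positive circuit. Holmsen \cite[Proposition 1.3]{holmsen} derived the next result from the topological representation theorem.

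\begin{prop}\label{support}
If $\rk(\M)\leq r$, then $\rH_j(X_\M)=0$ for $j\geq r$, and $\rH_j(\lk(T,X_\M))=0$ for $j\geq r-1$ and every non-empty $T\in X_\M$.
\end{prop}

\section{Proofs of Theorems \ref{main} and \ref{helly}}\label{proofs}

Both theorems follow from a statement about arbitrary complexes. It imposes a combinatorial condition on the sets in a complex $L$, and a homological condition only on the remaining sets.

\begin{prop}\label{key}
Let $X$, $Y$ and $L$ be complexes on $V$ with $V\notin X$. Assume the following.
\begin{enumerate}
\item[(i)] To each $S\in L-Y$ is assigned a set $C_S\subset V$ with $C_S\notin X$, so that
\[S_1\not\subset C_{S_1}\cup\dots\cup C_{S_k}\]
for every chain $S_1\subset\dots\subset S_k$ in $L-Y$.
\item[(ii)] If $S\subset V$, $S\notin L$ and $V-S\in X$, then $\rH_j(\lk(V-S,X))=0$ for all $j\geq\eta(Y[S])-1$.
\end{enumerate}
Then some face of $Y$ is not a face of $X$.
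\end{prop}

\begin{proof}
Let $Y'$ be a copy of $Y$ on a disjoint copy $V'=\{v':v\in V\}$ of $V$, and put
\[Z=X^\star*Y',\qquad Z_S=Z[S\cup S']=X^\star[S]*Y'[S'].\]
Let $\Delta$ be the full simplex on $V$, with an orientation fixed on each face. We construct an augmentation-preserving chain map $\varphi:\widetilde C(\Delta)\to\widetilde C(Z)$ such that
\begin{equation}\label{carrier}
\varphi(S)\in\widetilde C(Z_S)\quad\text{for every } S\subset V.
\end{equation}

\emph{Step 1: the faces of $L$.} A vertex of the second barycentric subdivision of $L$ is a non-empty chain $c=\{S_1\subsetneq\dots\subsetneq S_k\}$ of non-empty faces of $L$. Write $\min c=S_1$, and define $f(c)\in V\cup V'$ as follows.
\begin{itemize}
\item If $S_1\in Y$, let $f(c)=v'$ for any $v\in S_1$.
\item If $S_1\notin Y$, then no $S_i$ belongs to $Y$. Using (i), let $f(c)$ be any element of $S_1-(C_{S_1}\cup\dots\cup C_{S_k})$.
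\end{itemize}

We claim that $f$ is a simplicial map into $Z$. A simplex of the second subdivision is a nested family of chains $c_1\subsetneq\dots\subsetneq c_m$, and then $\min c_1\supset\dots\supset\min c_m$. Hence there is a $t$ with $0\leq t\leq m$ such that $\min c_i\notin Y$ exactly when $i\leq t$.

If $t>0$, put $R=\min c_1$. The set $R$ is a member of every chain $c_i$, so $f(c_1),\dots,f(c_t)$ all lie in $V-C_R$, which is a face of $X^\star$. If $t<m$, then $f(c_{t+1}),\dots,f(c_m)$ all lie in $(\min c_{t+1})'$, which is a face of $Y'$. This proves the claim.

The map $f$ sends the subdivision of a face $S\in L$ into $Z_S$. Applying the subdivision chain map twice and then $f_\#$ therefore defines $\varphi$ on $\widetilde C(L)$, in accordance with \eqref{carrier}.

\emph{Step 2: the other faces.} From here on we follow the usual proof of Meshulam's lemma (see \cite[Proposition 2.6]{survey}). Let $S\notin L$, so that $S\neq\emptyset$. We claim that $\eta(Z_S)\geq|S|$.

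If $V-S\notin X$, then $X^\star[S]$ is the full simplex on $S$, and $Z_S$ is a cone. If $\eta(Y[S])=\infty$, the claim follows from \eqref{join}. In the remaining case, (ii) and \eqref{alex} give $\rH_i(X^\star[S])=0$ for $i\leq|S|-\eta(Y[S])-2$. Thus $\eta(X^\star[S])\geq|S|-\eta(Y[S])$, and \eqref{join} again proves the claim.

Now treat the sets $S\notin L$ in order of increasing size. The chain $\varphi(\partial S)$ is already defined, and it is a reduced cycle of dimension $|S|-2$ in $Z_S$. By the claim it is the boundary of a chain in $Z_S$, which we take as $\varphi(S)$.

\emph{Step 3: a colorful simplex.} Let $\pi:Z\to\Delta$ be the simplicial map sending $v$ and $v'$ to $v$. We show by induction on $|S|$ that $\pi_\#\varphi(S)=S$. This holds for $S=\emptyset$. For $S\neq\emptyset$, \eqref{carrier} gives $\pi_\#\varphi(S)=\lambda S$ for a scalar $\lambda$. Taking boundaries yields $\lambda\,\partial S=\partial S$, so $\lambda=1$.

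In particular $\pi_\#\varphi(V)\neq0$, so $\pi$ maps some face of $Z$ bijectively onto $V$. This face has the form $(V-T)\cup T'$ with $V-T\in X^\star$ and $T\in Y$. Hence $T\in Y$ and $T\notin X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). List an independent positive circuit first. It is then contained in every $A(F)$.

(b)$\Rightarrow$(c). A flat $F$ of rank less than $r$ lies in a flat of rank $r-1$, so by \eqref{mono} there is a positive circuit $C_F\subset A(F)$. For a chain $F_1\subset\dots\subset F_k$, \eqref{mono} gives
\[F_1\cap(C_{F_1}\cup\dots\cup C_{F_k})\subset F_1\cap A(F_1)=g(F_1),\]
and $g(F_1)$ is independent.

(c)$\Rightarrow$(a). We apply Proposition \ref{key} with
\[X=X_\M,\qquad Y=Y_\N,\qquad L=\{S:\rho(S)<r\},\qquad C_S=C_{\cl S}.\]
A positive circuit is assigned to the empty flat, so $V\notin X$. Let $S_1\subset\dots\subset S_k$ be a chain in $L-Y$. Applying (c) to the closures, we see that $S_1\cap(C_{S_1}\cup\dots\cup C_{S_k})$ is independent. Since $S_1$ is dependent, (i) holds.

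For (ii), let $\rho(S)\geq r$ and $V-S\in X$. We use Lemma \ref{matroid} and Proposition \ref{support}.
\begin{enumerate}
\item If $S\neq V$, then $\eta(Y[S])-1\geq r-1$, and the link of the non-empty face $V-S$ has no reduced homology in dimensions $r-1$ and above.
\item If $S=V$, then $\eta(Y)-1\geq\rk(\N)-1\geq r$, and $\lk(\emptyset,X)=X$ has no reduced homology in dimensions $r$ and above.
\end{enumerate}
So some independent set is not in $X_\M$, that is, it contains a positive circuit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
Suppose that $A(F)\notin X$ for every flat $F$ of rank at most $d$. Then $V\notin X$. Let $Y=Y_\N$ and $L=\{S:\rho(S)\leq d\}$, and put $C_S=A(\cl S)$. For a chain $S_1\subset\dots\subset S_k$ in $L-Y$, all the sets $C_{S_i}$ lie in $A(S_1)$ by \eqref{mono}. As $S_1$ is dependent, it is not contained in $A(S_1)$, so (i) holds. If $S\notin L$, then $\eta(Y[S])-1\geq d$ by Lemma \ref{matroid}, so (ii) follows from Lemma \ref{links}. Proposition \ref{key} now contradicts $Y\subset X$.

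For the last assertion, list the given basis first and take $T=A(F)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{examples}

\subsection{Adding a dependent set}
Choose a circuit $C\subset D$ of $\N$, an element $c\in C$, and a basis $J$ of $F$ containing $C-\{c\}$. For each $j\in J$ choose an element $j^*\neq j$ parallel to $j$, taking $j^*=c$ if $C=\{j,c\}$. If $|C|\geq3$, then $c$ is none of the $j^*$, because $C$ is the only circuit of $\N$ in $J\cup\{c\}$.

Since $|J|=r-1$, we may denote the standard unit vectors of $\R^r$ by $e_0$ and $e_j$, $j\in J$. Let $\M$ be realized by
\[j\mapsto e_j,\qquad j^*\mapsto-e_j,\qquad c\mapsto-\sum_{j\in C-\{c\}}e_j,\]
with all other elements, including those of $V-F$, sent to $e_0$. Then $\M$ has rank $r$. Its positive circuits are $C$ and the pairs $\{j,j^*\}$, and all of them are dependent in $\N$. The set $D$ contains $C$. A flat $G\neq F$ of rank $r-1$ misses some $j\in J$, and then $\{j,j^*\}\subset V-G$. This proves part (1).

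\subsection{Choosing the bases freely}
If the $B_{ij}$ lie in one basis, list that basis first. Then $B_{ij}=g(V-(V_i\cup V_j))$, and the assertion follows from Theorem \ref{main}.

Otherwise two of the $B_{ij}$ contain different elements of some class $V_l$, which forces $r\geq3$. Any two pairs of indices avoiding $l$ are joined by a sequence of such pairs in which consecutive ones intersect. So the disagreement occurs for two intersecting pairs. After renumbering, there are distinct $u,w\in V_2$ with $u\in B_{14}$ and $w\in B_{34}$.

In the first three coordinates of $\R^r$ consider the vectors
\[a^\pm=(-1,\pm1,-1),\quad b^\pm=(\pm1,0,1),\quad c^\pm=(1,\pm1,-1),\quad p=(0,0,-1).\]
Map $V_1$ onto $\{a^+,a^-\}$, $V_2$ onto $\{b^+,b^-\}$, $V_3$ onto $\{c^+,c^-\}$ and $V_4$ onto $\{p\}$, in such a way that $u\mapsto b^+$ and $w\mapsto b^-$. For $j\geq5$ map $V_j$ onto $\{e_{j-1},-e_{j-1}\}$, where $e_i$ is the $i$-th unit vector. This realizes an oriented matroid of rank $r$, and
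\[a^++a^-+2b^+=0,\qquad c^++c^-+2b^-=0,\qquad b^++b^-+2p=0.\]

Each set $V_i\cup V_j\cup B_{ij}$ contains a positive circuit. For $j\geq5$ there is one in $V_j$. The first relation serves for $ij=12$ and $14$, the second for $23$ and $34$, and the third for $24$. For $ij=13$, the set $B_{13}$ contains an element mapped to $b^+$ or to $b^-$, so one of the first two relations serves.

Now consider a non-negative linear dependence using one vector from each class. The coefficients of the classes $V_j$ with $j\geq5$ vanish. Call the first four coefficients $\alpha,\beta,\gamma,\delta$. The second coordinate gives $\alpha=\gamma$, the first then gives $\beta=0$, and the third gives $\alpha+\gamma+\delta=0$. The dependence is trivial, so no positive circuit is independent. This proves part (2). \qed

The same example shows that for $r\geq3$ it is not enough to require condition (c) of Theorem \ref{main} for chains consisting of a single flat.

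Theorem \ref{sharp} does not classify all sufficient hypotheses, and (c) provides some in which the added sets do not lie in a common basis. For instance, in part (2) one may choose the $B_{ij}$ arbitrarily on the edges $ij$ of a triangle-free graph, provided that $B_{ij}$ is replaced by $\emptyset$ for all other pairs. Indeed, a flat of rank less than $r-1$ misses three classes, so it can be assigned a positive circuit disjoint from it, and a chain contains at most one flat of rank $r-1$.

\section{Cones and constraints}\label{further}

\subsection{Cones}
Let $\M$ be an oriented matroid on $V\cup\{e\}$, where $e\notin V$. For $S\subset V$ write $e\in\cone S$ if $\M$ has a signed circuit with negative part $\{e\}$ and positive part in $S$. With $V-F$ in place of $(V-F)\cup g(F)$, the next result is \cite[Theorem 1.8]{bkz}, and for color classes it is then the conic theorem of \cite{clm}.

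\begin{corollary}
Let $\M$ be an oriented matroid of rank at most $r$ on $V\cup\{e\}$, and $\N$ a matroid of rank at least $r$ on the linearly ordered set $V$. If $e\in\cone((V-F)\cup g(F))$ for every flat $F$ of rank $r-1$, then $e\in\cone I$ for some independent set $I$.
\end{corollary}

\begin{proof}
By Theorem \ref{helly} and \eqref{mono}, it suffices to show that $X=\{S\subset V: e\notin\cone S\}$ is $(r-1)$-Leray. The homology of such complexes is studied in \cite{bkz}; we include a short argument.

For $S,T\subset V$ let $K(S,T)$ be the order complex of the poset of covectors $y$ of $\M$ with $y_e<0$, with $y_v\geq0$ for $v\in S$, and with $y_v=0$ for $v\in T$. By the Farkas lemma for oriented matroids \cite[Section 3.4]{oms}, $S\in X$ if and only if $K(S,\emptyset)$ is non-empty, that is, has a vertex.

We show by induction on $|S|$ that $K(S,T)$ is empty or acyclic. In a topological representation of $\M$ \cite[Chapter 5]{oms}, a non-empty $K(\emptyset,T)$ is a deformation retract of an open pseudohemisphere of the sphere representing $\M/T$. For $v\in S$, the complex $K(S-\{v\},T)$ is the union of $K(S,T)$ and the analogous complex with $y_v\leq0$, and these two intersect in $K(S-\{v\},T\cup\{v\})$. If the intersection is empty, then $K(S,T)$ is empty or equals the union, since the union is empty or connected. Otherwise the union and the intersection are acyclic, and so is $K(S,T)$ by Mayer--Vietoris.

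For $W\subset V$, the complex $X[W]$ is the nerve of the complexes $K(\{v\},\emptyset)$, $v\in W$. Their non-empty intersections are acyclic, so by the homological nerve theorem (see \cite{meshulam}) $X[W]$ has the homology of their union. This union lies in $K(\emptyset,\emptyset)$, which is acyclic of dimension at most $r-1$ and hence has no non-zero reduced cycles in dimensions $r-1$ and above.
\end{proof}

\subsection{Constraints other than matroids}

\begin{corollary}
Let $\M$ be an oriented matroid of rank at most $r$ on $V$, where $r\geq1$. Let $Y$ be a complex on $V$ with $\eta(Y)>r$, and fix $B\in Y$. If $(V-S)\cup B$ contains a positive circuit for every $S\subset V$ with $\eta(Y[S])<r$, then some positive circuit is a face of $Y$.
\end{corollary}

\begin{proof}
Put $X=X_\M$, $C_S=(V-S)\cup B$ and $L=\{S: C_S\notin X\}$. The hypothesis for $S=\emptyset$ shows that $V\notin X$ and that $L$ is a complex. For a chain $S_1\subset\dots\subset S_k$ in $L-Y$ we have $S_1\cap C_{S_i}\subset B$, while $S_1\not\subset B$ because $S_1\notin Y$. This is condition (i) of Proposition \ref{key}. If $S\notin L$ then $\eta(Y[S])\geq r$, with strict inequality for $S=V$, so (ii) follows from Proposition \ref{support}.
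\end{proof}

For example, let $V$ be split into classes $V_1,\dots,V_{r+1}$. Bludov and Polyanskii \cite[Appendix A]{bp}, extending Blagojevi\'{c} \cite{blag}, consider complexes $Y$ of colorful sets with $\eta(Y)>r$ and with $\eta(Y[S])\geq r$ whenever $S$ meets every class. For vectors in $\R^r$ they find a positive circuit in $Y$ provided that each $V_i$ contains one. By the corollary it is enough that each $V_i\cup B$ contain one, for a single face $B$ of $Y$.

\end{document}
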